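# Photon echoes and terahertz emission from interacting three-level systems in quantum wells: exact results with inhomogeneous broadening

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the two-pulse problem for an inhomogeneously broadened ensemble of three-level systems with a contact exchange interaction, treated at the Hartree–Fock level. No expansion is made in the pulse areas or in the interaction strength $g$. Without relaxation, the polarization at any delay follows from linear integral equations. For long delays, which may be comparable to the relaxation times, we prove that the polarization separates into a train of echoes, and we determine each of them. The integrated intensity of the four-wave mixing echo reduces to one explicit integral over the line. The echo result holds for every pair of pulses when the inhomogeneous width exceeds a critical value, $\sqrt{\pi/2}\,|g|$ for a Gaussian line. This value cannot be lowered.

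## I. Introduction

Two short laser pulses that excite the heavy-hole and light-hole transitions of a quantum well produce two coherent signals. One is a four-wave mixing (FWM) signal modulated by quantum beats, and the other is terahertz radiation at the hole splitting. Extending the two-level theory of Yajima and Taira [1], Zhu, Hybertsen, Littlewood and Nuss [2] calculated both for a noninteracting three-level system, to lowest order in the laser field. They found that the FWM signal passes smoothly from beats to a photon echo as the inhomogeneous broadening grows. Cundiff [3] obtained related results.

With interactions, each member of the ensemble is driven by the polarization of all the others, and analytic results have needed a further simplification. Wegener *et al.* [4] treated local fields at third order. Gomez-Salvador and Demler [5] recently obtained the third-order echo spectrum of a pair continuum with a separable interaction in the ladder approximation. Hahn *et al.* [6] solved the local-field model for arbitrary pulse areas, but for identical two-level systems. When strong pulses, interactions and a spread of frequencies are all present, the echo has been studied numerically [7–9]. Echo trains have also been observed in spin ensembles coupled to a cavity [10].

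Exact methods exist for neighboring problems. For radiative coupling there are inverse scattering treatments and echo area theorems [11]. The exchange model has a Lax matrix, whose spectrum classifies the long-time behavior after a single quench [12,13]. That classification does not give the echo, which depends on the phases left in the ensemble after the polarization has decayed.

Here we compute these phases and follow them through the second pulse. The main result is the echo train of Eq. (19), with the FWM echo given by Eqs. (24)–(26). To our knowledge it is the first calculation of the echo of an exchange-coupled, broadened ensemble that is exact in both pulse areas and in the coupling, even for two levels.

Section II sets up the model and the scattering transform. Section III constructs the echo train and proves convergence to it. Section IV treats the terahertz emission and the critical width (Sec. IV A) and the FWM signal (Sec. IV B). Section V concludes.

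## II. Density-matrix formulation and the scattering transform

### A. The model

Let $e_0$ be the unexcited state. The two excited states span $\mathbb C^2$, labeled $\perp$. A $3\times3$ matrix $X$ then has blocks $X_{00},X_{0\perp},X_{\perp0},X_{\perp\perp}$, and $X_d$ denotes its block-diagonal part. We take $\hbar=1$ and put
$$Q=\mathrm{diag}(0,1,1),\qquad D=\mathrm{diag}(0,\omega_1,\omega_2),$$
where $\omega_{1,2}$ are the detunings from the laser and $\Delta=\omega_1-\omega_2$ is the splitting.

Both transitions are shifted by a random amount $x$ with probability density $w(x)$, and $\langle\cdot\rangle$ is the average over $x$. With $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, we assume $|\hat w(\xi)|\le C(1+|\xi|)^{-4}$. This includes Gaussian, Lorentzian and Voigt lines.

The semiconductor Bloch equations with contact exchange of real strength $g\neq0$ are
$$\dot\rho=-i[xQ+D-g\langle\rho\rangle,\rho]+\mathcal R\rho,\qquad
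\mathcal RX=\begin{pmatrix}\mathrm{tr}X_{\perp\perp}/T_1&-X_{0\perp}/T_2\\-X_{\perp0}/T_2&-X_{\perp\perp}/T_1\end{pmatrix},\tag{1}$$
with $T_2\le2T_1$. Here $\rho$ is one minus the transpose of the electron density matrix of Ref. [2]. After removal of the rotation $xQ$, Eq. (1) has a locally Lipschitz right-hand side and preserves density matrices. Its solution is therefore unique and global.

The system starts in $e_0$. Short pulses at $t=0$ and $t=\tau$ act by the unitary matrices
$$U_j=\exp\!\big[\tfrac i2\theta_j(m_je_0^\dagger+e_0m_j^\dagger)\big],\qquad m_j=e^{i\phi_j}m,$$
where $m\in\mathbb C^2$ is the unit vector of optical dipole moments. We write $c_1=\cos(\theta_1/2)$ and $s_1=\sin(\theta_1/2)$. The emitted optical field is proportional to $m^\dagger p$, where $p=\langle\rho\rangle_{\perp0}$. The terahertz dipole is proportional to $\langle\rho\rangle_{12}$.

Averaging the diagonal blocks of Eq. (1) shows that, between pulses, $B=g\langle\rho\rangle_d$ obeys
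$$\dot B=-i[D,B]+\mathcal RB.\tag{2}$$
Let $t_0$ be the time of the last pulse. The matrices $e^{s\mathcal R}B(t_0^+)$ commute with each other, so
$$G(t)=e^{-iD(t-t_0)}\exp\Big[i\int_0^{t-t_0}e^{s\mathcal R}B(t_0^+)\,ds\Big]$$
solves $i\dot G=(D-B)G$. In terms of $F=gw\,G^\dagger\rho G$, Eq. (1) becomes
$$\dot F=-i[xQ-V_q,F]+\mathcal RF,\qquad V_q=\begin{pmatrix}0&q^\dagger\\q&0\end{pmatrix},\qquad q=\int F_{\perp0}\,dx.\tag{3}$$
The polarization is $p=\bar G_{00}G_{\perp\perp}q/g$, so $|p|=|q/g|$. For two levels, Eq. (3) is the local-field Bloch equation.

Until the second pulse, $F$ stays in the plane of $e_0$ and $im_1$. The second pulse, together with the resetting of $G$, maps these vectors, up to a common phase, to
$$u=U_2e_0,\qquad v=U_2n,\qquad n=i\exp\Big[-ig\int_0^\tau(1-2s_1^2e^{-t/T_1})\,dt\Big]e^{-iD\tau}m_1.\tag{4}$$

Let $W$ be the Wiener algebra of functions of $x$ with $\|f\|=(2\pi)^{-1}\int|\hat f|\,d\xi<\infty$, where $|\cdot|$ is the Euclidean or operator norm. Let $W_\pm$ consist of those $f$ with $\hat f$ supported in $\pm\xi\ge0$. Functions in $W_+$ extend analytically to $\mathrm{Im}\,z>0$. We define
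$$\mathcal Cf(z)=\int\frac{f(x)\,dx}{x-z}=i\int_0^\infty e^{iz\xi}\hat f(\xi)\,d\xi,\qquad h=g\,\mathcal Cw.\tag{5}$$
For Hermitian $f\in W$, $\mathcal Cf$ is the only element $X$ of $W_+$ with $X-X^\dagger=2\pi if$ on the real axis. The function $h$ is $g$ times the bare linear susceptibility, and $\mathrm{Im}\,h(x)=\pi gw(x)$.

### B. The scattering transform

We need the inverse scattering transform of the Manakov system [14] for integrable fields without bound states. It is known [15], but we derive the form we use from two classical facts [16].

* An element of $1+W_+$ that is invertible at every point of the closed upper half-plane has its inverse in $1+W_+$. We call the group of such elements $\mathcal G$. The same holds for $1+W$ and the real line. The spectral radius of a scalar $f\in W_+$ is $\sup|f|$.
* Every positive definite matrix function in $1+W$ equals $M^\dagger M$ for a unique $M\in\mathcal G$.

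By the implicit function theorem, $M$ depends smoothly on the function being factorized. For invertible $X\in1+W$, write $X^\dagger X=M^\dagger M$ and define the unitary factor $\mathsf U(X)=MX^{-1}$. It is unchanged when $X$ is multiplied on the right by an element of $\mathcal G$.

Take a $\mathbb C^2$-valued $r\in W\cap L^2$ and put $\kappa=i\hat r/2\pi$. Define a scalar $\alpha\in\mathcal G$ and a $2\times2$ matrix $A\in\mathcal G$ by $|\alpha|^2=1+|r|^2$ and $A^\dagger A=(1+rr^\dagger)^{-1}$. Set
$$E=\begin{pmatrix}1&0\\r&1\end{pmatrix},\qquad S=\begin{pmatrix}1/\bar\alpha&r^\dagger/\bar\alpha\\-Ar&A\end{pmatrix}.\tag{6}$$
The matrix $S$ is unitary. With the notation $X_{(t)}=e^{-ixQt}Xe^{ixQt}$, define
$$Y_t=\mathsf U(E_{(t)}),\qquad M_t=Y_tE_{(t)},\qquad P_t=Y_te^{-ixQt}=e^{-ixQt}\Omega_t,\qquad \Psi_t=P_tE=M_te^{-ixQt}.$$

We show that there is a field $q=\mathcal N[r]\in L^1\cap L^2$ with three properties. First,
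$$i\dot\Psi=(zQ-V_q)\Psi\quad(\mathrm{Im}\,z\ge0),\qquad\Omega_{-\infty}=1,\qquad\Omega_{+\infty}=S,\tag{7}$$
with limits in the norm of $W$. Second, $q(t)=y(0)$, where $y\in L^2(0,\infty)$ solves
$$y(\xi)+\int_0^\infty\!\!\int_0^\infty\big[\kappa^\dagger(t-\xi'-s)\kappa(t-\xi-s)\big]\,y(\xi')\,ds\,d\xi'=\kappa(t-\xi).\tag{8}$$
Third,
$$\int|q|^2dt=\frac1{2\pi}\int\ln(1+|r|^2)\,dx.\tag{9}$$

*The limits.* For a block-triangular matrix with unit diagonal, removing the $W_+$ part of the off-diagonal block does not change $\mathsf U$. The $W_-$ part of $re^{-ixt}$ tends to zero as $t\to-\infty$, so $Y_t\to1$. If $r\in W_+$, then $Y_t=1$ for all $t\le0$. Next,
$$SE=\begin{pmatrix}1&\tilde r\\0&1\end{pmatrix}\begin{pmatrix}\alpha&0\\0&A\end{pmatrix},\qquad\tilde r=r^\dagger A^{-1}/\bar\alpha.\tag{10}$$
The $W_-$ part of $\tilde re^{ixt}$ tends to zero as $t\to+\infty$, so $Y_tS_{(t)}^{-1}=\mathsf U((SE)_{(t)})\to1$. The same argument shows that $\Omega_t$ is jointly continuous in $(t,r)\in[-\infty,\infty]\times W$.

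*Smooth $\kappa$ of compact support.* Since $\Psi^\dagger\Psi=E^\dagger E$ is constant in time,
$$i\dot\Psi\Psi^{-1}=i\dot MM^{-1}+zMQM^{-1}$$
is Hermitian for real $z$. By reflection it is entire. It equals $zQ+o(|z|)$, so by Liouville's theorem it is $zQ-V(t)$. The matrix $V=\lim z[Q,M]$ is block off-diagonal, which defines $q$.

Because $Y=(M^\dagger)^{-1}E_{(t)}^\dagger=ME_{(t)}^{-1}$, we have $Y_{\perp0}\in W_-$ and $Y_{\perp\perp}\in1+W_+$, together with
$$Y_{\perp0}+Y_{\perp\perp}re^{-ixt}\in W_+,\qquad Y_{\perp\perp}-Y_{\perp0}r^\dagger e^{ixt}\in1+W_-.$$
Write $Y_{\perp0}=i\int_0^\infty e^{-ix\xi}y(\xi)\,d\xi$. Eliminating $Y_{\perp\perp}$ gives Eq. (8). The differential equation gives
$$Y_{\perp0}(z,t)=i\int_0^\infty e^{-iz\xi}q(t-\xi)Y_{00}(z,t-\xi)\,d\xi,$$
and letting $z\to-i\infty$ shows that $y(0)=q(t)$.

*General $\kappa$.* Approximate $\kappa$ in $L^1\cap L^2$ by smooth functions of compact support. Given a small $\eta$, joint continuity provides one finite partition of the time axis such that $\|\Omega_t\Omega_{t'}^{-1}-1\|\le\eta$ within each interval, for all the approximants.

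In the time-ordered series for $\Omega_t\Omega_{t'}^{-1}$, the $\perp0$ block of the first-order term has norm exactly $\int_{t'}^t|q|$. The $k$th term has norm at most $(2\int_{t'}^t|q|)^k/k!$. By continuity in $t$, it follows that $\int|q|\le2\eta$ on each interval. Subtracting the series for two approximants then shows that their fields form a Cauchy sequence in $L^1$. Thus Eq. (7) passes to the limit.

The operator in Eq. (8) is the identity plus a positive operator of norm at most $C\|\kappa\|_{L^1}^2$. Hence $y(0)-\kappa(t)$ is bounded and depends continuously on $\kappa\in L^1\cap L^2$, uniformly in $t$. So Eq. (8) also passes to the limit. Since $q-\kappa$ is bounded and integrable, $q\in L^2$.

*Equation (9).* For $\sigma\to+\infty$, the time-ordered series gives
$$S_{00}(-i\sigma)=1-\sigma^{-1}\!\int|q|^2dt+o(\sigma^{-1}).$$
On the other hand $S_{00}(-i\sigma)=1/\overline{\alpha(i\sigma)}$, and the Poisson formula for $\ln|\alpha|$ gives Eq. (9).

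## III. Solutions to the interacting three-level system

### A. A single burst of polarization

In this subsection $\mathcal R=0$. Suppose that a Hermitian $F\in W\cap L^1$ obeys $i\dot F=[xQ-V_q,F]$ for some field $q$. Then $L=Q+\mathcal CF$ obeys
$$i\dot L=[zQ-V_q,L]+\Big[Q,\int F\,dx-V_q\Big].\tag{11}$$
Thus $q$ is self-consistent exactly when $L$ satisfies the Lax equation $i\dot L=[zQ-V_q,L]$ of Refs. [12,13].

We construct solutions by dressing. Take $r$ as in Sec. II B and a matrix $\Lambda\in Q+W_+$ such that $\Lambda_{(t)}\in Q+W_+$ on some time interval. Suppose that
$$F^{\rm in}=\big(E\Lambda E^{-1}-\mathrm{h.c.}\big)/2\pi i$$
is integrable, and put $F=P_tF^{\rm in}P_t^\dagger$. The matrix $\Psi\Lambda\Psi^{-1}=M_t\Lambda_{(t)}M_t^{-1}$ lies in $Q+W_+$ and differs from its adjoint by $2\pi iF$. It therefore equals $Q+\mathcal CF$. By Eq. (7) it satisfies the Lax equation, so $F$ solves Eq. (3) on that interval with $q=\mathcal N[r]$. We use this in two ways.

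*(a) Evolution after a pulse.* Let $F(0)$ be given. For $\mathrm{Im}\,z\ge\sigma$ with $\sigma$ large, $L(z,0)$ is close to $Q$ and has one eigenvalue $\lambda$ near zero:
$$L(z,0)\binom1r=\lambda\binom1r.\tag{12}$$
The vector $r$ is a convergent power series in the entries of $L-Q$. Hence $r=-i\int_0^\infty e^{izt}\kappa(t)\,dt$, with $e^{-\sigma t}\kappa\in L^1\cap L^2$. We set $\kappa=0$ for $t<0$.

Cut $\kappa$ off at any time $t_*$, form $E$ from the truncated function, and take $\Lambda=E^{-1}L(0)E$. Its block
$$\Lambda_{\perp0}=L_{\perp0}+L_{\perp\perp}r-rL_{00}-rL_{0\perp}r$$
would vanish without the truncation. Its Fourier transform consists of one-sided convolutions, so it still vanishes on $[0,t_*]$. Thus $\Lambda_{(t)}\in Q+W_+$ for $0\le t\le t_*$. Also $P_0=1$ and $F^{\rm in}=F(0)$.

Equation (8) involves $\kappa$ only at times up to $t$, so the cutoff drops out. *For every $g$ and all $t>0$, the polarization is therefore given by Eq. (8), with $r$ from Eq. (12).* Applying this after each pulse solves the relaxation-free problem at any delay. If $r\in W_+\cap L^2$, no cutoff is needed and $\Lambda$ is block upper triangular.

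*(b) Rephasing of a stored coherence.* For Hermitian $F\in W\cap L^1$, define the dielectric matrix
$$\varepsilon[F]=1+\mathcal C(F_{\perp\perp}-F_{00}),$$
where $F_{00}$ multiplies the $2\times2$ identity. Suppose $\varepsilon[F^{\rm in}]\in\mathcal G$, and choose
$$\Lambda=Q+\mathcal CF^{\rm in}_d,\qquad r=-2\pi i\,\varepsilon[F^{\rm in}]^{-1}F^{\rm in}_{\perp0}.\tag{13}$$
Then $\Lambda_{(t)}=\Lambda$. The matrix $E\Lambda E^{-1}$ is lower triangular with off-diagonal block $-\varepsilon r=2\pi iF^{\rm in}_{\perp0}$, so it reproduces $F^{\rm in}$. We obtain a solution for all real $t$ that approaches the free motion $F^{\rm in}_{(t)}$ as $t\to-\infty$.

In case (b), and in case (a) with $r\in W_+\cap L^2$, the late-time motion is free with $F^{\rm out}=SF^{\rm in}S^\dagger$. By Eq. (10), $(SE)\Lambda(SE)^{-1}$ is upper triangular, and its diagonal part lies in $Q+W_+$. Hence
$$Q+\mathcal CF_d^{\rm out}=\mathrm{diag}\big(\Lambda_{00},\,A\Lambda_{\perp\perp}A^{-1}\big).\tag{14}$$

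### B. The echo train

We now restore relaxation, write $\beta_{1,2}=e^{-\tau/T_{1,2}}$, and assume
$$\sup_x|h(x)|<1.\tag{15}$$
By the maximum principle the same bound holds in the upper half-plane.

The following observation controls every burst. Suppose a matrix $L$ satisfies $|L-Q-h/2|\le|h|/2<1/2$. Since $Q$ is Hermitian, the eigenvalues of $L$ lie in the two disjoint disks of radius $|h|/2$ centered at $h/2$ and $1+h/2$. By continuity from $Q+h/2$, exactly one eigenvalue $\lambda$ lies in the first disk. Its eigenvector can be written $(1,r)$, because an eigenvector orthogonal to $e_0$ has its eigenvalue in the second disk. The other eigenvalues $\lambda'$ satisfy $|\lambda'-\lambda-1|\le|h|$.

*First pulse.* Here $F_0=gw\,\psi\psi^\dagger$ with $\psi=(c_1,is_1m_1)$. The observation applies to $L_0=Q+h\psi\psi^\dagger$. Define
$$\ell(h,\chi)=\tfrac12\Big[1+h-\sqrt{(1+h)^2-4\chi h}\,\Big],$$
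with the root equal to 1 at $h=0$. Equation (12) gives
$$\lambda_0=\ell(h,c_1^2),\qquad r_0=i\varrho\,m_1,\qquad\varrho=-\frac{hc_1s_1}{1+hs_1^2-\lambda_0}.$$
These are analytic functions of $h$ in the unit disk and vanish at $h=0$. They therefore belong to $W_+\cap L^2$.

A subscript $j$ on $\alpha$, $A$ or $S$ will refer to $r_j$. The components of $S_0\psi$ along $e_0$ and $im_1$ are $(c_1+s_1\bar\varrho)/\bar\alpha_0$ and $(s_1-c_1\varrho)/\alpha_0$. The coherence left in the ensemble is thus
$$F^{\rm out}_{\perp0}=gw\,b\,im_1,\qquad b=(c_1+s_1\varrho)(s_1-c_1\varrho)/\alpha_0^2.$$
By Eq. (14), the Cauchy transforms of the two populations are $\lambda_0$ and $h-\lambda_0$.

*Second pulse.* Free motion over the delay produces the rapidly varying factor $\zeta=e^{ix\tau}$. We treat $\zeta$ as an independent variable and write the state entering the $j$th burst as $F_j=\sum_k\zeta^kF_{j,k}$. With $\nu=\beta_1(h-\lambda_0)$, Eq. (4) leads us to define
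$$F_1=F_{1,0}+\beta_2gw\big(\zeta\,\bar b\,uv^\dagger+\zeta^{-1}b\,vu^\dagger\big),\tag{16}$$
$$L_1=Q+\mathcal CF_{1,0}=Q+(h-\nu)uu^\dagger+\nu vv^\dagger.\tag{17}$$
The matrix $L_1-Q$ is normal, with eigenvalues $h-\nu$, $\nu$ and $0$. All three lie in the first disk, since that disk is convex, contains $0$ and $\lambda_0$, and is symmetric about $h/2$. The observation therefore applies again. It gives an eigenvalue $\lambda_1$ and an eigenvector $(1,r_1)$ that are analytic in $h$, with $r_1\in W_+\cap L^2$.

*Echoes.* For $j\ge1$ we define recursively
$$F_{j+1}=\zeta^{-Q}\,e^{\tau\mathcal R}\big(S_jF_jS_j^\dagger\big)\,\zeta^{Q},\qquad r_{j+1}=-2\pi i\,\varepsilon[F_{j+1,0}]^{-1}(F_{j+1,0})_{\perp0}.\tag{18}$$

The required inverses always exist. By Eq. (14) and the observation, after either pulse the eigenvalues of the outgoing $\varepsilon(z)$ lie within $|h(z)|$ of 1. By Eq. (14) again, an echo changes $\varepsilon$ only by a similarity transformation. Finally, $\mathrm{tr}F_{j,0}=gw$, so relaxation for a time $t$ acts as
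$$\varepsilon\mapsto\beta\varepsilon+(1-\beta)(1-h),\qquad\beta=e^{-t/T_1},$$
which preserves the bound on the eigenvalues. All these matrices therefore lie in $\mathcal G$.

**Main result.** *Assume Eq. (15), and fix the pulses and an integer $J\ge2$. Let $\tau\to\infty$ in such a way that $n$, $\tau/T_1$ and $\tau/T_2$ have finite limits, and construct $q_j=\mathcal N[r_j]$ from those limits. Then the solution of Eq. (3) satisfies*
$$\int_0^{(J+\frac12)\tau}\Big|q(t)-\sum_{j=0}^Jq_j(t-j\tau)\Big|\,dt\to0,\qquad q(\tau^-)=O(\tau^{-2}).\tag{19}$$

Any sequence of delays with bounded $\tau/T_{1,2}$ has a subsequence of this kind. All the fields are bounded, so the convergence also holds in $L^2$.

### C. Proof of convergence

Relaxation destroys the Lax equation, so we argue by stability. The Volterra equation used below is the device familiar from the theory of Landau damping [17]. Constants $C$ are independent of $\tau$.

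*Step 1: a linear estimate.* Let $X$ obey
$$\dot X=-i[xQ,X]+\mathcal RX+\Sigma(t)$$
and undergo the constant unitary transformation of Eq. (4) at $t=\tau$. In the variable $\xi$, the free motion translates the off-diagonal blocks at unit speed and leaves the diagonal blocks in place. Since $\int X_{\perp0}\,dx=\hat X_{\perp0}(0,t)$, Duhamel's formula gives
$$\|X(t)\|+\int_0^t|\hat X_{\perp0}(0,t')|\,dt'\le C\Big(\|X(0)\|+\int_0^t\|\Sigma\|\,dt'\Big).\tag{20}$$
Additional jumps of $X$ can be included in $\Sigma$.

For a prescribed field $f$, let $F^f$ solve the first equation of (3) with $V_f$, and put $\Phi[f]=\int F^f_{\perp0}\,dx$. The true field satisfies $q=\Phi[q]$. By Eq. (20) and Gronwall's inequality, $F^f\in W$ and $\Phi[f]\in L^1$ are Lipschitz in $f$ on bounded sets of $L^1$, uniformly in $\tau$.

*Step 2: the train is nearly self-consistent.* Put $\tilde q=\sum_{j\le J}q_j(t-j\tau)$. Let $I_0=(0,\tau)$, $I_1=(\tau,3\tau/2)$, and $I_j=\{|t-j\tau|<\tau/2\}$ for $j\ge2$. On $I_j$, with $s=t-j\tau$, define
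$$F^*(t)=\sum_ke^{ikx\tau}\,e^{s\mathcal R}\big(P^{(j)}_sF_{j,k}P_s^{(j)\dagger}\big),$$
where $P^{(j)}$ belongs to $r_j$.

This function satisfies the equation for $F^{\tilde q}$ up to three errors:

* Commuting $e^{s\mathcal R}$ past the field costs $C\int_{I_j}|q_j(s)|\,|s|\tau^{-1}dt$. This tends to zero by dominated convergence.
* The other fields $q_i$ contribute only their tails on $I_j$.
* The mismatches at the ends of the intervals tend to zero by Eqs. (7), (16) and (18).

By Eq. (20), $F^{\tilde q}-F^*\to0$ uniformly in $W$, and the corresponding polarizations differ by $o(1)$ in $L^1$.

By Sec. III A, the $k=0$ term of $F^*$ has polarization $e^{-s/T_2}q_j(s)$, which approaches $q_j$ in $L^1(I_j)$. A term with $k\ne0$ samples the transform of $P_s^{(j)}F_{j,k}P_s^{(j)\dagger}$ at $\xi=-k\tau$, for $|s|\le\tau/2$. If $q_j$ and $\hat F_{j,k}$ have compact support, that transform is supported in $|\xi|\le|s|+C$, so the contribution vanishes for large $\tau$. In general it is $o(1)$ in $L^1$, by approximation and Eq. (20). Hence
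$$\Theta\equiv\int_0^{(J+\frac12)\tau}|\Phi[\tilde q]-\tilde q|\,dt\to0.$$

*Step 3: linear stability.* Let $-\mathcal Kf$ be the polarization produced in Step 1 by $X(0)=0$ and $\Sigma=i[V_f,F^{\tilde q}]$. The operator $\mathcal K$ is causal and uniformly bounded on $L^1$. For times $t'<t$ on the same side of $\tau$, its kernel is $K(t-t',t')$, where
$$K(\xi,t')=ie^{-\xi/T_2}\big(\hat F^{\tilde q}_{\perp\perp}-\hat F^{\tilde q}_{00}\big)(\xi,t'),\qquad|K|\le2|g|.\tag{21}$$

We claim that $(1+\mathcal K)^{-1}$ is uniformly bounded. Given $\eta$, choose $R$ so that $\int_{|s|>R}|q_j|\,ds\le\eta$ for all $j\le J$. Divide the time range into the windows $|t-j\tau|\le R$, splitting the one at $\tau$ in two, and $O(1/\eta)$ other intervals of length at most $\eta\tau$.

On a window the Volterra series bounds the inverse by $e^{CR}$. On any other interval the kernel simplifies. By Step 2, the diagonal part of $F^{\tilde q}$ is within $O(\eta)+o(1)$ of the relaxed outgoing state of the preceding burst. Its terms with $k\neq0$ are concentrated near $\xi=k\tau$ and contribute $o(1)$ for $0\le\xi\le\eta\tau$. Relaxation changes the kernel by $O(\eta)$ across the interval.

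So $1+\mathcal K$ differs there, in operator norm, by $O(\eta)+o(1)$ from a convolution operator with symbol
$$\beta\,\varepsilon[S_jF_{j,0}S_j^\dagger]+(1-\beta)(1-h),\qquad0\le\beta\le1.$$
By Sec. III B these symbols form a compact subset of $\mathcal G$, independent of $\eta$. For a small fixed $\eta$ and large $\tau$, every diagonal block of $1+\mathcal K$ therefore has a bounded inverse. The operator is block triangular with a bounded number of bounded blocks, and the claim follows.

*Step 4: the nonlinear error.* Put $\delta q=q-\tilde q$ and $Z(t)=\int_0^t|\delta q|\,dt'$. The difference $X=F^q-F^{\tilde q}$ has the source $i[V_{\delta q},F^{\tilde q}]+i[V_q,X]$. As long as $Z\le1$, we have $\int_0^t|q|\,dt'\le C$ and $\|X(t)\|\le CZ(t)$.

The first source term contributes $-\mathcal K\delta q$ to $\delta q$. Inverting $1+\mathcal K$ and applying Eq. (20) to the second term gives
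$$Z(t)\le C\Theta+C\int_0^t|q|\,Z\,dt'.$$
Gronwall's inequality gives $Z\le C\Theta$. For large $\tau$ the bound $Z\le1$ therefore persists, and the first part of Eq. (19) follows.

*Step 5: the polarization just before the second pulse.* On $(0,\tau)$ the true field obeys
$$(1+\mathcal K')q=e^{-t/T_2}(\hat F_0)_{\perp0}(t),$$
where the kernel $K'$ is Eq. (21) with $F^q$. By Step 4, $\mathcal K'-\mathcal K\to0$, so $1+\mathcal K'$ also has a bounded inverse.

Let $\mu(t)=(1+|t|)^2$ and $H(t)=\int_0^t\mu|q|\,dt'$. The $k$th term of the time-ordered series for $\hat F^q_d$ is a superposition of translates of $\hat w$ by $\pm t_1\pm\dots\pm t_k$. Its weights are at most $C^{k+1}|q(t_1)|\cdots|q(t_k)|$. The value of $\mu$ at a sum of $k+1$ numbers is at most $k+1$ times the sum of its values at those numbers. Summing the series gives
$$\int_0^\infty\mu(\xi)|K'(\xi,t)|\,d\xi\le C[1+H(t)].$$

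Multiply the equation for $q$ by $\mu$, and use $\mu(t)-\mu(t')\le\eta\mu(t')+(1+\eta^{-1})\mu(t-t')$. Inverting $1+\mathcal K'$ yields
$$H(t)\le C+C\eta H(t)+C_\eta\int_0^t|q|(1+H)\,dt'.$$
For small $\eta$, Gronwall's inequality gives $H(\tau)\le C$. Hence $\int_{\tau/4}^\tau|q|\,dt=O(\tau^{-2})$.

At time $\tau/4$, $\hat F$ is a bounded superposition of translates of $\hat w$ by at most $\tau/4$. Duhamel's formula from that time now gives
$$|q(\tau^-)|\le C\sup_{|\xi|\ge\tau/2}|\hat w(\xi)|+2|g|\int_{\tau/4}^\tau|q|\,dt=O(\tau^{-2}).$$
This completes the proof of Eq. (19).

## IV. Effects of inhomogeneous broadening

### A. Terahertz emission and the critical width

Write $p(\tau^-)=a\,n$, so that $a$ is the free-induction amplitude of the first pulse. Equations (2) and (4) give, for every $g$ and $\tau$,
$$\langle\rho(\tau^+)\rangle=(1-\beta_1s_1^2)\,uu^\dagger+\beta_1s_1^2\,vv^\dagger+a\,vu^\dagger+\bar a\,uv^\dagger,\tag{22}$$
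$$\langle\rho(t)\rangle_{12}=e^{-(i\Delta+1/T_1)(t-\tau)}\langle\rho(\tau^+)\rangle_{12},\qquad t>\tau.\tag{23}$$
The interaction neither shifts nor damps the terahertz oscillation. Only the terms containing $a$ make its amplitude depend on the relative phase of the pulses.

Under the conditions of Eq. (19), $a=O(\tau^{-2})$, and this phase control disappears at long delays. We may also compute $G(t)$ from Eq. (22) with $a=0$ and the actual values of $v$ and $\beta_1$. The error is $O(1/\tau)$ over the whole echo train. Equation (19) therefore determines $p(t)$ including its phase.

The bound in Eq. (15) is sharp. We show this with the root criterion of Ref. [12]. Suppose $\sup|h|>1$ and $\mathcal R=0$. Since $h\to0$ at infinity, there are uncountably many points in the upper half-plane with $|h|=1$. Choose one, $z_0$, with $h'(z_0)\ne0$, and take $\theta_1=\arg h(z_0)$. The number $h(z_0)$ is not real. The discriminant of $L_0$ in the plane of $e_0$ and $m_1$ is
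$$(1+h)^2-4c_1^2h=(h-e^{i\theta_1})(h-e^{-i\theta_1}),$$
which thus has a simple zero at $z_0$.

Suppose that $q(t)\to0$ after this single pulse. For $\mathrm{Im}\,z>0$, the block $L_{\perp0}$ is bounded and obeys $i\dot L_{\perp0}=zL_{\perp0}+O(|q|)$. The homogeneous solutions grow, so $L_{\perp0}\to0$. By Montel's theorem, $L_{00}(z,t)$ converges along a sequence of times to an analytic function $\lambda(z)$. The Lax equation conserves the spectrum, so the discriminant equals $(1+h-2\lambda)^2$. This cannot have a simple zero, a contradiction.

Hence $a(\tau)$ does not tend to zero. Since $q$ is uniformly continuous, $\int_0^\infty|q|\,dt=\infty$, and Eq. (19) fails for any choice of integrable profiles $q_j$. This persistent polarization is the analog of spin self-rephasing in trapped gases [9].

When $\hat w\ge0$, Eq. (5) gives $\sup|h|=|g|\int_0^\infty\hat w\,d\xi$. The critical width is therefore
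$$\Gamma_c=\sqrt{\pi/2}\,|g|\ \ \text{(Gaussian standard deviation)},\qquad\Gamma_c=|g|\ \ \text{(Lorentzian half-width)}.$$
The part of this statement that goes beyond the single-quench criterion is its sufficiency. Above $\Gamma_c$, neither the second pulse nor any later echo can destabilize the ensemble.

### B. Four-wave mixing

Shifting $\phi_1$ by $\phi$ replaces $\zeta$ by $e^{-i\phi}\zeta$ in Eq. (16). By induction in Eq. (18), it multiplies $q_j$ by $e^{-i(j-1)\phi}$. Shifting both phases multiplies every $q_j$ by $e^{i\phi}$. Thus
$$q_j\propto e^{i[j\phi_2-(j-1)\phi_1]},$$
and the FWM signal in the direction $2\mathbf k_2-\mathbf k_1$ is $q_2$ alone.

Only the term proportional to $\zeta$ in Eq. (16) contributes to $(F_{2,0})_{\perp0}$, which equals $\beta_2^2gw\bar b\,(S_1u)_\perp\overline{(S_1v)_0}$. By Eq. (14), $\varepsilon[F_{2,0}]=A_1\mathcal EA_1^{-1}$, where
$$\mathcal E=\beta_1\big[(L_1)_{\perp\perp}-r_1(L_1)_{0\perp}-\lambda_1\big]+(1-\beta_1)(1-h).$$
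Inserting Eq. (6), we find
$$r_2=-2\pi i\,gw\,\beta_2^2\,\frac{\bar b}{\alpha_1}\,A_1d,\qquad d=(\bar v_0+v_\perp^\dagger r_1)\,\mathcal E^{-1}(u_\perp-u_0r_1).\tag{24}$$
The temporal profile of the echo follows from the linear equation (8).

The factors $\alpha_0$, $\alpha_1$ and $A_1$ need not be computed to obtain the integrated intensity $I=\int|q_2/g|^2dt$, which is summed over the two transitions. Taking the imaginary part of the expectation value of $L_0$ in its eigenvector gives
$$\mathrm{Im}\,\lambda_0=|(S_0\psi)_0|^2\,\mathrm{Im}\,h.$$
Since $S_0\psi$ is a unit vector, $(\pi gw)^2|b|^2=\mathrm{Im}\,\lambda_0\;\mathrm{Im}(h-\lambda_0)$. Equation (9) now gives
$$I=\frac1{2\pi g^2}\int\ln\!\left[1+4\beta_2^4\,\mathrm{Im}\,\lambda_0\;\mathrm{Im}(h-\lambda_0)\,\frac{(1+|r_1|^2)|d|^2-|r_1^\dagger d|^2}{(1+|r_1|^2)^2}\right]dx.\tag{25}$$
The argument of the logarithm is an algebraic function of $h(x)$ and $\bar h(x)$, the same for every line shape.

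*A refocusing pulse of area $\pi$.* Take $\theta_2=\pi$ and $T_1=\infty$. Then $u=im_2$ is an eigenvector of $L_1$ with eigenvalue $1+\lambda_0$. On the orthogonal plane, $L_1=Q+\nu vv^\dagger$ has the same form as $L_0$, with $c_1^2$ replaced by
$$\chi=|v_0|^2=|m^\dagger e^{-iD\tau}m|^2=1-4|m^{(1)}m^{(2)}|^2\sin^2(\Delta\tau/2).$$
Here $m^{(1)}$ and $m^{(2)}$ are the components of $m$. It follows that
$$r_1^\dagger u_\perp=0,\qquad\mathcal Eu_\perp=(1+\lambda_0-\lambda_1)u_\perp,\qquad\mathrm{Im}\,\lambda_1=|(S_1v)_0|^2\,\mathrm{Im}\,\nu.$$
Equation (25) reduces to
$$\boxed{\,I=\frac1{2\pi g^2}\int\ln\!\left[1+4e^{-4\tau/T_2}\,\frac{\mathrm{Im}\,\lambda_0\;\mathrm{Im}\,\lambda_1}{|1+\lambda_0-\lambda_1|^2}\right]dx\,}\tag{26}$$
with $\lambda_0=\ell(h,c_1^2)$ and $\lambda_1=\ell(h-\lambda_0,\chi)$.

Without interactions, $I$ is proportional to $\chi e^{-4\tau/T_2}$. Equation (26) shows that exchange preserves the period of the beats in the delay but changes their shape. It also makes the decay with $\tau/T_2$ nonexponential.

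The nodes at $\chi=0$, which occur for equal dipole strengths, survive for all pulse areas and all $g$ allowed by Eq. (15). Indeed $v=n$ is then orthogonal to the plane of $e_0$ and $m_2$. That plane contains $(1,r_1)$, so $d=0$.

*Two limits.* As $g\to0$, Eq. (24) gives
$$m^\dagger p=-\tfrac i2e^{i(2\phi_2-\phi_1)}\sin\theta_1\sin^2\!\tfrac{\theta_2}2\;e^{-2\tau/T_2}\,(m^\dagger e^{iD\tau}m)(m^\dagger e^{-iD(t-\tau)}m)\,\hat w(t-2\tau).$$
For small areas this is the product of beats and an echo envelope studied in Ref. [2].

For small areas at fixed $g$, we have $b\simeq\theta_1/[2(1-h)]$, $r_1\simeq-i\theta_2hm_2/[2(1-h)]$ and $\mathcal E\simeq1-h$. To leading order,
$$q_2(s)=\frac{g\,\theta_1\theta_2^2}{8}\,\beta_2^2\,(n^\dagger m_2)\,m_2\int\frac{w(x)\,e^{-ixs}\,dx}{(1-h)^3(1-\bar h)}.$$
Each of the four optical vertices carries one local-field factor, the structure found by ladder summation at third order [5].

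## V. Conclusion

We have extended the three-level theory of Ref. [2] to all orders in the pulse areas and in a contact exchange interaction. Above the critical width, every pair of pulses produces at long delay the echo train of Eqs. (18) and (19), with FWM intensity (25). Below that width, and without relaxation, a suitable first pulse leaves a polarization that does not dephase. The relaxation-free solution of Sec. III A holds on both sides of the threshold and at every delay.

These results are exact for the model of Eq. (1). It assumes instantaneous pulses, a splitting common to the whole ensemble, one exchange constant, and a hole coherence that relaxes at the population rate. We have not treated fluctuations of the splitting, correlations beyond Hartree–Fock, or the borderline case $\sup|h|=1$. Nor have we obtained a rate for the first limit in Eq. (19).

## References

[1] T. Yajima and Y. Taira, J. Phys. Soc. Jpn. **47**, 1620 (1979).

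[2] X. Zhu, M. S. Hybertsen, P. B. Littlewood, and M. C. Nuss, Phys. Rev. B **50**, 11915 (1994).

[3] S. T. Cundiff, Phys. Rev. A **49**, 3114 (1994).

[4] M. Wegener, D. S. Chemla, S. Schmitt-Rink, and W. Schäfer, Phys. Rev. A **42**, 5675 (1990).

[5] A. Gomez-Salvador and E. Demler, arXiv:2611.40774.

[6] T. Hahn, J. Kasprzak, P. Machnikowski, T. Kuhn, and D. Wigger, New J. Phys. **23**, 023036 (2021).

[7] M. Lindberg, R. Binder, and S. W. Koch, Phys. Rev. A **45**, 1865 (1992).

[8] S. O. Elyutin, arXiv:physics/0608130.

[9] C. Solaro *et al.*, arXiv:1606.00218; C. Deutsch *et al.*, arXiv:1003.5925.

[10] S. Weichselbaumer *et al.*, arXiv:1809.10116; K. Debnath, G. Dold, J. J. L. Morton, and K. Mølmer, arXiv:2004.01116.

[11] S. M. Zakharov and E. A. Manykin, Sov. Phys. JETP **55**, 227 (1982); V. I. Rupasov and V. I. Yudson, *ibid.* **66**, 282 (1987); S. Moiseev, M. Sabooni, and R. Urmancheev, arXiv:1904.10492.

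[12] E. A. Yuzbashyan, B. L. Altshuler, V. B. Kuznetsov, and V. Z. Enolskii, J. Phys. A **38**, 7831 (2005); E. A. Yuzbashyan, O. Tsyplyatyev, and B. L. Altshuler, Phys. Rev. Lett. **96**, 097005 (2006); R. A. Barankov and L. S. Levitov, *ibid.* **96**, 230403 (2006).

[13] R. J. Valencia-Tortora *et al.*, arXiv:2210.14224.

[14] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); S. V. Manakov, *ibid.* **38**, 248 (1974).

[15] F. Demontis and C. van der Mee, Acta Appl. Math. **131**, 29 (2014).

[16] I. C. Gohberg and M. G. Krein, Amer. Math. Soc. Transl. (2) **14**, 217 (1960); I. Gelfand, D. Raikov, and G. Shilov, *Commutative Normed Rings* (Chelsea, New York, 1964).

[17] C. Mouhot and C. Villani, Acta Math. **207**, 29 (2011).
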